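# Low-energy α-harmonic maps into the two-sphere: higher degree and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp proved that a low-energy α-harmonic map of degree one, from a constant-curvature surface of positive genus into $S^2$, is a single bubble of scale about $(\alpha-1)^{1/2}$. We determine the blow-up in higher degree, for arbitrary metrics. Our result covers every degree if the genus is at most two or the conformal structure is generic, and every degree below the gonality on any surface. There are no bubble towers, the only scales are $(\alpha-1)^{1/(2m)}$ with $m\in\mathbb N$, and the blow-up is governed by one holomorphic one-form. If no holomorphic map of degree $d$ exists, minimisers form a single bubble $z^{-d}$ at a minimum of a higher Bergman function. In degree one we find the next term in Sharp's scale law and improve his error estimates.

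## 1. Introduction

Let $(\Sigma,g)$ be a closed connected oriented surface with a smooth metric. For $u:\Sigma\to S^2\subset\mathbb R^3$ and $\alpha=1+\varepsilon>1$ put
$$E(u)=\frac12\int_\Sigma|du|^2,\qquad E_\alpha(u)=\frac12\int_\Sigma(2+|du|^2)^\alpha .$$
Critical points of $E_\alpha$ are called α-harmonic. For small $\varepsilon$ they are smooth, and every homotopy class contains a minimiser [SU]. Maps of degree $d\ge1$ satisfy $E_\alpha\ge|\Sigma|+E\ge|\Sigma|+4\pi d$. We study all α-harmonic maps whose energy is close to this bound. Negative degrees follow by reflection.

**Notation.** Identify $\hat{\mathbb C}$ with $S^2$ by
$$\Pi(w)=\frac{(2\operatorname{Re}w,\,2\operatorname{Im}w,\,1-|w|^2)}{1+|w|^2}.$$
In a holomorphic coordinate $z=x+\mathrm iy$, write $g=e^{2\sigma}|dz|^2$ and identify forms with their coefficients. The coordinate is *normal at* $a$ if $z(a)=0$, $\sigma(0)=0$ and $d\sigma(0)=0$.

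Let $\mathcal H$ be the space of holomorphic one-forms, with $\langle\phi,\psi\rangle=\int\phi\bar\psi\,dx\,dy$. Using a normal coordinate at $a$, set
$$B_d(a)=\max\{|b|^2:\ \phi\in\mathcal H,\ \|\phi\|\le1,\ \phi=(bz^{d-1}+O(z^d))\,dz\}.$$
Thus $B=B_1$ is the Bergman function.

### Previous results

The best known result in positive genus is due to Sharp [Sh]. Suppose that $g$ has constant curvature, that $u$ is α-harmonic of degree one, and that $\varepsilon$ and $E_\alpha(u)-|\Sigma|-4\pi$ are small. Then $u$ is close to a model bubble whose centre $a$ and scale $r$ satisfy
$$|2\pi B(a)r^2-\varepsilon|\le C\varepsilon^{3/2}|\log\varepsilon|,\qquad |dB(a)|\le C\varepsilon^{1/2}|\log\varepsilon|. \tag{1.1}$$
In his notation, $r=\sqrt{c_\gamma}/\lambda$ and $\mathcal J=-2\pi c_\gamma B$. The distance to the model is $O(\varepsilon|\log\varepsilon|)$ in $W^{1,2\alpha}$. For every $\delta>0$ it is $O(\varepsilon^{1-\delta})$ in $L^\infty$ and $O(\varepsilon^{1/2-\delta})$ in $W^{1,\infty}$.

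Later work in positive genus also concerns degree one. Roberts [R] treats a fourth-order regularisation, Rupflin and Woodward [RW] prove quantitative stability for $E$, and Woodward [W] treats a regularised baby-Skyrme model. For the round sphere as domain there are the rigidity theorems of Lamm–Malchiodi–Micallef [LMM] and Gao–Zhu [GZ].

In arbitrary degree, Li and Zhu [LZ] proved the energy identity and the no-neck property; see also [DRS]. These results do not determine the scales, shapes or positions of the bubbles. I know of no earlier result that does so in positive genus and degree at least two.

### New results

Let $d_*(\Sigma)$ be the least degree of a nonconstant meromorphic function $v$ such that $\psi\,dv$ is a *holomorphic* quadratic differential for some $\psi\in\mathcal H\setminus\{0\}$. If there is no such $v$, put $d_*=\infty$.

**Proposition 1.** *The number $d_*$ is at least the gonality of $\Sigma$. It is infinite if the genus is at most two. In every higher genus it is infinite outside a null set of Teichmüller space.*

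Call a nonconstant rational function $f=P/Q$, with $P,Q$ coprime polynomials, *balanced* if
$$\frac{\partial_z^2\log(|P|^2+|Q|^2)}{P'Q-PQ'}$$
is locally bounded on $\mathbb C$. Also put $\operatorname{Ent}(f)=\frac12\int_{\mathbb C}|\nabla\Pi(f)|^2\log|\nabla\Pi(f)|^2$.

**Theorem A.** *Let $1\le d<d_*(\Sigma)$. Let $u_n$ be $\alpha_n$-harmonic maps of degree $d$ with $\varepsilon_n=\alpha_n-1\downarrow0$ and $E_{\alpha_n}(u_n)\to|\Sigma|+4\pi d$. Along a subsequence, either $u_n$ converges in $C^1(\Sigma)$ to a holomorphic map, or there are*

- *distinct points $a_1,\dots,a_p$, each with a normal coordinate $z$,*
- *integers $1\le m_i\le k_i$ with $\sum k_i=d$,*
- *a form $\omega\in\mathcal H$ with $\omega=(b_iz^{m_i-1}+O(z^{m_i}))\,dz$ at $a_i$ and $b_i\neq0$,*

*such that the following hold after composing each $u_n$ with a rotation. Write*
$$\kappa=\sum_i\frac{k_i}{m_i},\qquad c_i=-\frac{k_i}{2m_ib_i},\qquad r_{n,i}=\varepsilon_n^{1/(2m_i)}.$$

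**(1) Far field.** *We have $u_n=\Pi(w_n)$ with $w_n/\sqrt{\varepsilon_n}\to v$ in $C^1_{\rm loc}(\Sigma\setminus\{a_i\})$. Here $\bar\partial v=\bar\omega$, and $2\omega\,\partial v=(k_iz^{-2}+O(1))\,dz^2$ at $a_i$.*

**(2) Location.** *We have $\|\omega\|^2=\pi\kappa/2$. The tuple $(a_1,\dots,a_p,\omega)$ is a critical point of*
$$\prod_i\left(|b_i|^2/\|\omega\|^2\right)^{k_i/m_i}$$
*under smooth variations that preserve the vanishing orders $m_i-1$.*

**(3) Bubbles.** *There are centres $x_n^j\to a_i$ with $u_n(x_n^j+r_{n,i}z)\to\Pi(f_j)$ in $C^1_{\rm loc}(\mathbb C)$.*

- *If $m_i=1$, there are $k_i$ centres at $a_i$, with mutual distances $\gg r_{n,i}$, and every $f_j$ equals $c_i/z$.*
- *If $m_i\ge2$, there is one centre at $a_i$. The function $f_j$ is balanced of degree $k_i$, and $f_j\sim c_iz^{-m_i}$ at infinity. If $k_i=m_i$, then $f_j=c_iz^{-m_i}$.*

**(4) No other bubbles.** *On all of $\Sigma$,*
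$$|du_n|\le C\sqrt{\varepsilon_n}\sum_i\sum_{x_n^j\to a_i}\big(r_{n,i}+\operatorname{dist}(\cdot,x_n^j)\big)^{-m_i-1}.$$

**(5) Energy.** *We have $E(u_n)=4\pi d+4\pi\kappa\varepsilon_n+o(\varepsilon_n)$ and*
$$E_{\alpha_n}(u_n)=|\Sigma|+E(u_n)+4\pi\kappa\,\varepsilon_n|\log\varepsilon_n|+\varepsilon_n\Big(|\Sigma|\log2+\sum_j\operatorname{Ent}(f_j)\Big)+o(\varepsilon_n).$$

In genus zero $\mathcal H=0$, so there is no blow-up. On a torus all $m_i$ equal $1$. On a flat torus blow-up occurs in every degree: pull back degree-one minimisers by a Riemannian covering. The next theorem shows that the higher scales also occur.

**Theorem B.** *Let $1\le d<d_*(\Sigma)$, and let $u_n$ minimise $E_{\alpha_n}$ in degree $d$, with $\alpha_n\downarrow1$. If $\Sigma$ has a holomorphic map to $S^2$ of degree $d$, a subsequence converges to such a map.*

*Otherwise $B_d>0$ everywhere. Along a subsequence there are then points $x_n\to a$, where $a$ is a global minimum of $B_d$, such that up to rotations*
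$$u_n\Big(x_n+\Big(\frac{\varepsilon_n}{2\pi B_d(a)}\Big)^{1/(2d)}z\Big)\to\Pi(z^{-d}).$$
*In this case*
$$\min E_\alpha=|\Sigma|+4\pi d+4\pi\varepsilon\log\frac{2\pi B_d(a)}{\varepsilon}+\varepsilon\Big(4\pi+|\Sigma|\log2+4\pi d\big(\log(8d^2)-2\big)\Big)+o(\varepsilon). \tag{1.2}$$

For the last theorem, let $v_a$ be the harmonic function on $\Sigma\setminus\{a\}$ with $v_a=1/z+O(|z|)$ in a normal coordinate at $a$.

**Theorem C.** *Let $\Sigma$ have positive genus and any smooth metric. There are $\varepsilon_0,\delta,C>0$ with the following property. Let $u$ be α-harmonic of degree one, with $0<\varepsilon\le\varepsilon_0$ and $E_\alpha(u)\le|\Sigma|+4\pi+\delta$. Then there are $a\in\Sigma$, $r>0$ and $c_0\in\mathbb C$, with $|c_0|\le C$, such that*
$$\Big|2\pi B(a)r^2-\varepsilon+\frac\pi2\varepsilon r\Big|\le C\varepsilon^2|\log\varepsilon|,\qquad|dB(a)|\le C\varepsilon|\log\varepsilon|. \tag{1.3}$$
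*After a rotation of $u$, the map $\tilde u=\Pi(r(v_a+c_0))$ satisfies*
$$\|u-\tilde u\|_{W^{1,2\alpha}}+\|u-\tilde u\|_{L^\infty}+\sqrt\varepsilon\,\|du-d\tilde u\|_{L^\infty}\le C\varepsilon. \tag{1.4}$$
*In the setting of* [Sh], *(1.3) also holds for Sharp's own scale and centre.*

Thus the logarithm in the first estimate of (1.1) can be removed, the exponent $3/2$ is optimal, and the term of that order is explicit. The second estimate gains a factor $\sqrt\varepsilon$.

We make no claim for $d\ge d_*$, and we do not show that every configuration allowed by Theorem A occurs.

**Method.** Sharp expands the energy near a manifold of model bubbles, following [MRS]. We use the Hopf differential instead. After division by $\varepsilon$ it acquires double poles at the bubbles. It also factors into the holomorphic and antiholomorphic parts of $du$, and one factor is almost a holomorphic one-form. We compare these facts at every scale by the residue theorem. Earlier uses of this factorisation include those of Eells–Wood [EW] and Topping [T]. Our Lorentz space estimates follow ideas of Lin–Rivière [LR] and Li–Zhu [LZ].

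## 2. Identities and first estimates

In a holomorphic coordinate, $\nabla$ and $\Delta$ are Euclidean. Dot and cross products are extended complex-bilinearly. Put
$$s=|du|_g^2,\qquad F=(2+s)^\varepsilon,\qquad J=u\cdot(u_x\times u_y).$$
The Euler–Lagrange equation is
$$\operatorname{div}(F\nabla u)+F|\nabla u|^2u=0. \tag{2.1}$$
Hence $\tau:=\Delta u+|\nabla u|^2u=-\nabla\log F\cdot\nabla u$ satisfies
$$|\tau|\le C\varepsilon(|\nabla^2u|+|\nabla u|). \tag{2.2}$$

Define a $\mathbb C^3$-valued $(1,0)$-form and a quadratic differential by
$$\theta=\tfrac12(u_z+\mathrm i\,u\times u_z),\qquad\Phi=F\,u_z\cdot u_z .$$
Where $u=\Pi(w)$, direct differentiation gives
$$\theta=\frac{\overline{w_{\bar z}}}{(1+|w|^2)^2}\big(1-w^2,\ \mathrm i(1+w^2),\ -2w\big),\qquad
\Phi=2F\,\theta\cdot u_z=\frac{4F\,w_z\overline{w_{\bar z}}}{(1+|w|^2)^2}. \tag{2.3}$$
Consequently
$$|\Phi|=2F|\theta|\,|u_z-\theta|,\qquad4|\theta|^2=\tfrac12|\nabla u|^2-J,\qquad E(u)-4\pi\deg u=4\|\theta\|^2. \tag{2.4}$$
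Since $u_{\bar z}\times u_z=-\frac{\mathrm i}2Ju$, we have
$$\theta_{\bar z}=-|\theta|^2u+\tfrac18(\tau+\mathrm i\,u\times\tau). \tag{2.5}$$
The dot product of (2.1) with $u_z$ gives $\Phi_{\bar z}=-F_z|u_z|^2$. Equivalently,
$$\Phi_{\bar z}=\varepsilon\big(-\tfrac12\mu_z+\sigma_z\mu\big),\qquad\mu:=\tfrac12e^{2\sigma}\int_0^st(2+t)^{\varepsilon-1}dt. \tag{2.6}$$
With $\Gamma(s)=\frac s2-\log(1+\frac s2)$, the density $\mu$ satisfies
$$\Gamma(s)\le e^{-2\sigma}\mu\le F\,\Gamma(s). \tag{2.7}$$

Suppose that $|\nabla u|\le L$ on the disc $D_2$ of a possibly magnified chart, and that $\varepsilon$ is small. Interior Calderón–Zygmund estimates, in which the second derivatives in (2.2) are absorbed, and then (2.5) give
$$\|\nabla u\|_{W^{1,4}(D_1)}\le C_L\|\nabla u\|_{L^1(D_2)},\qquad\|\theta\|_{W^{1,4}(D_1)}\le C_L\big(\|\theta\|_{L^1(D_2)}+\varepsilon\big). \tag{2.8}$$

Until the end of Section 5, let $u_n$ be as in Theorem A. We write $\varepsilon$ for $\varepsilon_n$ and pass to subsequences freely. The energy hypothesis gives
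$$\|\theta_n\|\to0,\qquad\int_\Sigma(F_n-1)(2+s_n)\to0. \tag{2.9}$$
If $|du_n|$ is bounded, (2.8) gives the first alternative of Theorem A. So assume that $\max|du_n|\to\infty$.

**Lemma 2.** *There are finitely many sequences $x_n^j$, with $t_n^j:=|du_n(x_n^j)|^{-1}\to0$, such that $\operatorname{dist}(x_n^j,x_n^l)\gg t_n^j+t_n^l$ for $j\ne l$ and*
$$|du_n|\le C/\ell_n,\qquad\ell_n:=\min_j\big(t_n^j+\operatorname{dist}(\cdot,x_n^j)\big).$$
*The ball of radius $t_n^j$ about $x_n^j$ has energy at least some $c>0$. Moreover $\max F_n\to1$.*

*Proof.* We use the standard point selection. Let $x_n^1$ maximise $|du_n|$. Given $x_n^1,\dots,x_n^l$, consider $\operatorname{dist}(\cdot,\{x_n^1,\dots,x_n^l\})\,|du_n|$. If its maximum tends to infinity, let $x_n^{l+1}$ be a maximum point.

By maximality, $|du_n|\le(1+o(1))/t_n^j$ within distance $Rt_n^j$ of $x_n^j$, for every fixed $R$. Together with the divergence of the maxima, this gives the separation. By (2.8) it also gives the energy lower bound. So the process stops, and then $\ell_n|du_n|\le C$.

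By (2.8), $s_n\ge\frac14\max s_n$ on a ball of radius $c\,t_n^1$ about $x_n^1$. On this ball $F_n\ge4^{-\varepsilon}\max F_n$, and the energy is bounded below. Now (2.9) gives $\max F_n\to1$. ∎

We use three standard facts about Lorentz norms on $\Sigma$. See [H, Chapter 3]; they pass from discs to $\Sigma$ by a partition of unity.

- $|\int f_1f_2|\le C\|f_1\|_{2,1}\|f_2\|_{2,\infty}$.
- $\|d\varphi\|_{2,\infty}\le C\|\Delta_g\varphi\|_1$.
- If $d{*d\varphi}=df_1\wedge df_2+d\mathcal E$, then $\|d\varphi\|_{2,1}\le C(\|df_1\|_2\|df_2\|_2+\|\mathcal E\|_{2,1})$.

Let $h_n$ be the $L^2$-projection of $\theta_n$ onto $\mathcal H^3$.

**Lemma 3.** *We have*
$$\|\theta_n-h_n\|_{2,\infty}\le C(\varepsilon+\|h_n\|^2),\qquad \|\theta_n-h_n\|^2=o(\varepsilon+\|h_n\|^2).$$

*Proof.* We omit $n$. Let $\beta,\beta'$ be closed $\mathbb R^3$-valued one-forms with $*\beta=u\times\beta'+\mathcal E$. Split both into exact and harmonic parts. The third fact gives
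$$\|\beta\|_{2,1}\le C(\|\beta\|_2+\|\beta'\|_2+\|\mathcal E\|_{2,1}). \tag{2.10}$$

By (2.1), the form $\xi=F\,u\times*du$ is closed. It satisfies $*\xi=-u\times du-(F-1)u\times du$. Thus
$$\|du\|_{2,1}\le\|\xi\|_{2,1}\le C+o(1)\|du\|_{2,1},$$
so $\|du\|_{2,1}\le C$.

Next, the closed form $\beta=du-\xi$ satisfies
$$*\beta=u\times\beta+(F-1)(u\times du-*du).$$
Its $(1,0)$-part is $2\theta+O((F-1)|du|)$. Hence $\|\beta\|_2\to0$, and (2.10) gives $\|\theta\|_{2,1}\to0$.

Cover $\Sigma$ with bounded overlap by discs whose radii are a small multiple of $\ell_n$. Then (2.2) and (2.8) give
$$\|\tau\|_1\le C\varepsilon\int_\Sigma|du|/\ell_n\le C\varepsilon\|du\|_{2,1}\|1/\ell_n\|_{2,\infty}\le C\varepsilon .$$
Write $\theta-h=\partial\varphi$. By (2.5), $\|\theta-h\|_{2,\infty}\le C(\|\theta\|^2+\varepsilon)$. Therefore
$$\|\theta-h\|^2=\langle\theta-h,\theta\rangle=o(\|\theta\|^2+\varepsilon).$$
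Since $\|\theta\|^2=\|h\|^2+\|\theta-h\|^2$, both claims follow. ∎

## 3. Limits at an arbitrary scale

Let $S=\{a_1,\dots,a_p\}$ be the set of limits of the $x_n^j$. Fix a normal coordinate at each $a_i$. We view the sequence in two kinds of *frame*.

- The *global frame* is $\Sigma$ itself. Its singular set is $Z=S$.
- A *local frame* $(y_n,\rho_n)$ has $y_n\to a_i$ and $\rho_n\to0$. We pull all objects back by $z\mapsto y_n+\rho_nz$ and keep their names. Thus $\theta_n,h_n$ gain a factor $\rho_n$, and $\Phi_n,\mu_n$ gain a factor $\rho_n^2$. The singular set $Z\subset\mathbb C$ consists of the finite limits of $(x_n^j-y_n)/\rho_n$, over those $j$ with $t_n^j/\rho_n\to0$.

In any frame, $u_n\to U$ in $C^1_{\rm loc}$ off $Z$. The map $U$ is holomorphic with finite energy, so it extends holomorphically to $\Sigma$ or $\hat{\mathbb C}$. Moreover
$$\tfrac12|\nabla u_n|^2\rightharpoonup\tfrac12|\nabla U|^2+4\pi\sum_{\zeta\in Z}k_\zeta\,\delta_\zeta \tag{3.1}$$
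with positive integers $k_\zeta$. Positivity comes from Lemma 2. For integrality, note that $\frac12|\nabla u_n|^2-J_n\to0$ in $L^1$, and that the Jacobian integrals of $u_n$ and $U$ over a small disc differ by $4\pi\mathbb Z+o(1)$. In the global frame we write $k_i=k_{a_i}$.

The functions $\log(1+s_n/2)\le\sqrt{s_n}$ are uniformly integrable on $\Sigma$. By (2.7), $\mu_n$ therefore has the limit (3.1) in a local frame. In the global frame its limit is $e^{2\sigma}\Gamma(|dU|^2)+4\pi\sum k_i\delta_{a_i}$. In either case $\mu_n$ is bounded in $W^{1,4}_{\rm loc}$ off $Z$.

In each frame we shall find numbers $M_n,N_n\ge\varepsilon$ with the following properties.

**(a)** $\varepsilon/M_n\to\nu\in[0,1]$, and $\Phi_n/M_n\to\Psi\not\equiv0$ locally uniformly off $Z$. Near $\zeta\in Z$, the function $\Psi-2\nu k_\zeta(z-\zeta)^{-2}$ is smooth. If $U$ is constant, $\Psi$ is meromorphic.

**(b)** $h_n/N_n\to H$ locally uniformly, also across $Z$, and $H\not\equiv0$ if $N_n/\varepsilon\to\infty$. Also $\|\theta_n-h_n\|_{2,\infty}\le C\varepsilon+o(N_n)$.

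Put $\mathbf e=(1,\mathrm i,0)$ and $e_3=(0,0,1)$.

**Lemma 4.** *Assume (a) and (b).*

1. *If $Z\ne\emptyset$, then $N_n/\varepsilon\to\infty$.*
2. *If $N_n/\varepsilon\to\infty$, then $\theta_n/N_n\to H$ locally uniformly off $Z$.*
3. *Suppose that $Z\neq\emptyset$ and $U$ is constant. Rotate so that $u_n=e_3$ at a fixed point off $Z$. Write $u_n=\Pi(w_n)$ and put*
$$\eta_n=\max(N_n,M_n/N_n),\qquad\lambda_1=\lim\frac{N_n}{\eta_n},\qquad\lambda_2=\lim\frac{M_n}{N_n\eta_n}.$$
*Then $H=\psi\,\mathbf e$ with $\psi\not\equiv0$ holomorphic. Also $w_n/\eta_n\to v$ in $C^1_{\rm loc}$ off $Z$, where*
$$v_{\bar z}=\lambda_1\bar\psi,\qquad4\psi\,v_z=\lambda_2\Psi. \tag{3.2}$$

*Proof.* (1) Suppose that $N_n=O(\varepsilon)$. Then $\theta_n/\varepsilon$ is bounded in $L^1_{\rm loc}$ across $Z$. By (2.8) and Fatou's lemma, it converges off $Z$ to some $\Theta$ that is integrable near $Z$. By (2.4), $|\Psi|\le C\nu|\Theta|$. This forces $\nu>0$. But then $\Psi$ has a double pole, which is not integrable.

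(2) Convergence in $L^1_{\rm loc}$ follows from (b), and (2.8) upgrades it.

(3) By (2.3), $H=\psi\mathbf e$ and $\overline{\partial_{\bar z}w_n}/N_n\to\psi$. Off the zeros of $\psi$ we also get
$$(N_n/M_n)\,\partial_zw_n\to\Psi/(4\psi).$$
So $\nabla u_n=O(\eta_n)$ locally off $Z\cup\{\psi=0\}$.

Let $D$ be a small disc about a zero of $\psi$ that is not in $Z$, and fix $y\in\partial D$. Test (2.1) on $D$ with $u_n-u_n(y)$, which tends to zero uniformly. This gives
$$\int_DF_n|\nabla u_n|^2\le C\eta_n^2+o(1)\int_DF_n|\nabla u_n|^2 .$$
Now (2.8) gives compactness of $w_n/\eta_n$ off $Z$, and (3.2) follows. ∎

## 4. The global frame: parts (1) and (2) of Theorem A

Let $q_n$ be the $L^2$-projection of $\Phi_n$ onto the holomorphic quadratic differentials. Put
$$M_n=\varepsilon+\|q_n\|,\qquad N_n=\varepsilon+\|h_n\|.$$
Lemma 3 and (2.9) give (b).

By (2.6) and ellipticity of $\bar\partial$, the sequence $(\Phi_n-q_n)/\varepsilon$ is bounded in $W^{-2,2}(\Sigma)$ and in $W^{1,4}_{\rm loc}(\Sigma\setminus S)$. So $\Phi_n/M_n$ converges as distributions, and locally uniformly off $S$. Pass to the limit in (2.6), using $\sigma_z(0)=0$ and $\partial_{\bar z}z^{-2}=-\pi\partial_z\delta_0$. This gives the form of $\Psi$ required in (a). Finally, $\Psi\not\equiv0$: it has poles if $\nu>0$, and it equals $\lim q_n/M_n\neq0$ if $\nu=0$.

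Lemma 4 now gives $\theta_n/N_n\to H\in\mathcal H^3\setminus\{0\}$.

**The map $U$ is constant.** Suppose that $U=\Pi(v)$ is nonconstant. By (2.3),
$$H=(1-v^2,\mathrm i(1+v^2),-2v)\,\psi .$$
Both $\psi=\frac12(H_1-\mathrm iH_2)\neq0$ and $v^2\psi=-\frac12(H_1+\mathrm iH_2)$ are holomorphic. At a pole of $v$ of order $m$, the form $\psi$ therefore vanishes to order at least $2m\ge m+1$. So $\psi\,dv$ is holomorphic. But $\deg v<d<d_*$ by (3.1), a contradiction.

In particular $\sum k_i=d$, and Lemma 4(3) applies.

**A residue identity.** By (3.2), near $a_i$ the function $v$ is the sum of a meromorphic function and a smooth antiholomorphic one. Residues will refer to the meromorphic part. Stokes' theorem gives
$$\lambda_1\langle\phi,\psi\rangle=-\pi\sum_i\operatorname{Res}_{a_i}(v\phi)\qquad(\phi\in\mathcal H). \tag{4.1}$$
Define $m_i$ by letting $m_i-1$ be the order of $\psi$ at $a_i$. Integrating the leading term in $4\psi v_z=\lambda_2(2\nu k_iz^{-2}+O(1))$ gives
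$$\operatorname{Res}_{a_i}(v\psi)=-\frac{\lambda_2\nu k_i}{2m_i}.$$
Hence
$$\lambda_1\|\psi\|^2=\frac\pi2\lambda_2\nu\sum_i\frac{k_i}{m_i}. \tag{4.2}$$

**We have $\lambda_1>0$.** Suppose that $\lambda_1=0$. Then $\lambda_2=1$, and (4.2) gives $\nu=0$. So $v$ is meromorphic and $4\psi\,dv=\Psi$ is holomorphic and nonzero. Thus $\deg v\ge d_*>d$.

Choose a closed disc $D\subset\mathbb C$ of regular values of $v$, disjoint from $v(S)$. For large $n$, each point of $\Pi(\eta_nD)$ has at least $\deg v$ preimages under $u_n$ with positive Jacobian. Since $\deg u_n<\deg v$, almost every such point also has a preimage with negative Jacobian. By the area formula, (2.4) and Lemma 3,
$$c\,\eta_n^2\le\int(J_n)_-\le4\|\theta_n\|^2\le C(N_n^2+\varepsilon).$$
This is impossible, because $N_n=o(\eta_n)$, $\varepsilon=o(M_n)$ and $M_n\le\eta_n^2$.

**Conclusion.** By (4.2), $\lambda_1,\lambda_2,\nu$ are all positive. So $N_n^2$, $\eta_n^2$ and $M_n$ are comparable to $\varepsilon$. Define $\omega$ and redefine $v$ by
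$$h_n/\sqrt\varepsilon\to\omega\,\mathbf e,\qquad w_n/\sqrt\varepsilon\to v. \tag{4.3}$$
The formulas above then hold with $\omega$ in place of $\psi$ and $\lambda_1=\lambda_2=\nu=1$. This proves part (1) and $\|\omega\|^2=\pi\kappa/2$. Lemma 3 and (2.4) give
$$E(u_n)-4\pi d=8\varepsilon\|\omega\|^2+o(\varepsilon)=4\pi\kappa\varepsilon+o(\varepsilon).$$

For criticality, write a variation near $a_i$ as $\omega_t=(z-a_t)^{m-1}\beta_t(z)$, where $m=m_i$. Let $\beta_0=b_i+b'z+\cdots$, and let $z^{-m}(c_i+c'z+\cdots)$ be the meromorphic part of $v$. Since $\omega\,\partial v$ has no $z^{-1}$ term,
$$mc_ib'+(m-1)c'b_i=0.$$
Therefore
$$\operatorname{Res}_{a_i}(v\dot\omega)=c_i\dot\beta(0)-(m-1)\dot a\,(c'b_i+c_ib')=c_i\,\frac d{dt}\Big|_{t=0}\beta_t(a_t).$$
Also $|b_i(t)|=e^{-m\sigma(a_t)}|\beta_t(a_t)|$ and $d\sigma(0)=0$. So (4.1) gives, at $t=0$,
$$\frac d{dt}\|\omega_t\|^2=\frac\pi2\sum_i\frac{k_i}{m_i}\frac d{dt}\log|b_i(t)|^2 .$$
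Since $\|\omega\|^2=\pi\kappa/2$, this is the criticality in part (2).

## 5. Local frames: the rest of Theorem A

### 5.1 Properties (a) and (b)

Let $(y_n,\rho_n)$ be a local frame at $a_i$. Let $\chi$ be a cutoff equal to $1$ near $a_i$. Before rescaling, (2.6) gives
$$\frac{\Phi_n}\varepsilon=\frac1{2\pi z^2}*(\chi\mu_n)+\frac1{\pi z}*(\sigma_z\chi\mu_n)+R_n,$$
where the first kernel is a principal value. Near $a_i$, the functions $R_n$ are holomorphic and bounded as distributions. Hence they are locally bounded.

Under rescaling, the first term keeps its form. The other two gain factors $\rho_n$ and $\rho_n^2$. The convolution of a test function with either kernel is continuous and vanishes at infinity, and the masses of $\mu_n$ are bounded. So in the frame
$$\Phi_n/\varepsilon\to\Psi=(2\pi z^2)^{-1}*\lim\mu_n .$$
The convergence holds as distributions, and locally uniformly off $Z$ by (2.6).

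If $U=\Pi(P/Q)$, then $\frac12|\nabla U|^2=\Delta\log(|P|^2+|Q|^2)$. Thus
$$\Psi=-2\,\partial_z^2\log(|P|^2+|Q|^2)+\sum_{\zeta\in Z}\frac{2k_\zeta}{(z-\zeta)^2}. \tag{5.1}$$
So (a) holds with $M_n=\varepsilon$ whenever $Z\ne\emptyset$ or $U$ is nonconstant.

By (4.3) and Taylor expansion at $y_n$, in the frame we have
$$h_n(z)=\sqrt\varepsilon\Big(\sum_{l=1}^{m_i}A_{n,l}\,\rho_n^lz^{l-1}+O(\rho_n^{m_i+1}|z|^{m_i})\Big). \tag{5.2}$$
The vectors $A_{n,l}$ depend on $y_n$ but not on $\rho_n$. They satisfy $A_{n,m_i}\to b_i\mathbf e$, and $A_{n,l}\to0$ for $l<m_i$. Lemma 3 and scale invariance of the $L^{2,\infty}$ norm of a one-form give $\|\theta_n-h_n\|_{2,\infty}\le C\varepsilon$. So (b) holds with
$$N_n=\varepsilon+\sqrt\varepsilon\max_l|A_{n,l}|\rho_n^l .$$
The limit $H$ is a polynomial of degree less than $m_i$, and
$$N_n\ge c\sqrt\varepsilon\,\rho_n^{m_i},\qquad N_n=o(\sqrt\varepsilon). \tag{5.3}$$

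**Lemma 5.** *In a local frame at $a_i$ the following hold.*

1. *Suppose that $U$ is nonconstant. Write $U=R\,\Pi(f)$ with $R\in SO(3)$, $\deg f=k$ and $f\sim cz^{-m}$ at infinity, where $m\ge1$ and $c\neq0$. Then $Z=\emptyset$, $f$ is balanced, and $m\le m_i$. Moreover $h_n/\varepsilon$ converges to a polynomial with leading term $-\frac k{2mc}z^{m-1}R\mathbf e$.*
2. *Suppose that $Z\neq\emptyset$. Then, for every $\zeta\in Z$, the polynomial $H$ is a nonzero vector times $(z-\zeta)^{\deg H}$. Moreover $\nabla u_n=O(\varepsilon/N_n)$ locally uniformly off $Z$.*

*Proof.* (1) If $N_n/\varepsilon\to\infty$, then (2.4) and Lemma 4(2) give $|\Phi_n|/N_n\to2|H||U_z|\not\equiv0$. This contradicts the convergence of $\Phi_n/\varepsilon$. So $N_n=O(\varepsilon)$, and $Z=\emptyset$ by Lemma 4(1).

By (2.8), $\theta_n/\varepsilon\to\Theta$ locally uniformly on $\mathbb C$, and $\Psi=2\Theta\cdot U_z$. Locally $|\nabla U|$ is comparable to $|P'Q-PQ'|$. Hence $f$ is balanced by (5.1); this property is invariant under rotations of $S^2$.

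By (2.3),
$$\Theta=\frac{\Psi}{4f'}\,R\,(1-f^2,\mathrm i(1+f^2),-2f).$$
Since $\Psi\sim2kz^{-2}$ at infinity, $\Theta=(-\frac k{2mc}R\mathbf e+o(1))z^{m-1}$ there. The polynomial $\lim h_n/\varepsilon$ differs from $\Theta$ by an element of $L^{2,\infty}(\mathbb C)$. So it has the same leading term. In particular $m\le m_i$.

(2) By (1), $U$ is constant. Apply Lemma 4(3); its rotation does not affect the claim. By (5.3), $\eta_n=\varepsilon/N_n$, $\lambda_1=0$ and $\lambda_2=1$. This gives the gradient bound. It also shows that $v$ is holomorphic off $Z$, with
$$2\psi v'=\sum_{\zeta\in Z} k_\zeta(z-\zeta)^{-2}.$$
So $v$ is rational and $v'=O(z^{-2})$. Subtract a constant so that $v(\infty)=0$.

Let $m_\zeta-1$ be the order of $\psi$ at $\zeta$, and let $m-1=\deg\psi$. Then $v\psi$ has residue $-k_\zeta/(2m_\zeta)$ at $\zeta$. At infinity, $v\psi\sim-\frac1{2mz}\sum k_\zeta$. The residue theorem gives
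$$\sum_\zeta\frac{k_\zeta}{m_\zeta}=\sum_\zeta\frac{k_\zeta}m .$$
Since $m_\zeta\le m$, every $m_\zeta$ equals $m$. ∎

### 5.2 Balanced functions

**Lemma 6.** *Let $f$ be balanced of degree $k$, with $f\sim cz^{-m}$ at infinity and $m\ge1$. If $m=1$, then $k=1$. If $m=k$, then $f=c(z-z_0)^{-k}$ for some $z_0$.*

*Proof.* Put $\Psi=-2\partial_z^2\log(|P|^2+|Q|^2)$ and $J=4|f'|^2/(1+|f|^2)^2$, so that $\Psi_{\bar z}=-\frac12J_z$. Consider
$$L=\frac{\Psi f}{f'}-\frac{2f''}{f'(1+|f|^2)} .$$
Off a finite set, differentiation gives $L_{\bar z}=J|f|^2/(1+|f|^2)$. This has integral $2\pi k$.

The first term of $L$ is locally bounded, because $f$ is balanced and $f/f'=PQ/(P'Q-PQ')$. The second term is bounded at the poles of $f$. At a zero $\zeta$ of $f'$ of order $q$ it is asymptotic to $-2q(1+|f(\zeta)|^2)^{-1}(z-\zeta)^{-1}$. At infinity, $zL\to2(m+1)-2k/m$. Stokes' theorem therefore gives
$$\sum_\zeta\frac1{1+|f(\zeta)|^2}=\frac{(m+1)(k-m)}m .$$
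The sum is over the $2k-m-1$ branch points of $f$ in $\mathbb C$, counted with multiplicity. Poles contribute zero.

If $m=1$, all $2k-2$ terms equal $1$, so all branch points lie over $0$. The total branching over one value is at most $k-1$. Hence $k=1$.

If $m=k$, all $k-1$ finite branch points are poles. So $f$ has a single pole, of order $k$, and no finite zero. ∎

There are balanced functions with $1<m<k$, for example $3z/(z^3+2)$.

### 5.3 The bubbles

Fix $x_n^j\to a_i$. In the frame $(x_n^j,t_n^j)$ the limit $U=R\,\Pi(f)$ is nonconstant. Let $k,m,c$ be as in Lemma 5(1). Let $A_{n,l}$ be the Taylor coefficients in (5.2) at $y_n=x_n^j$.

**Step 1: $m=m_i$.** By Lemma 5(1), the numbers $|A_{n,l}|(t_n^j)^l/\sqrt\varepsilon$ are bounded. Their limit is positive for $l=m$ and zero for $l>m$. Suppose that $m<m_i$, and put
$$\rho_n=\min_{m<l\le m_i}\big(|A_{n,m}|/|A_{n,l}|\big)^{1/(l-m)} .$$
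Then $\rho_n/t_n^j\to\infty$. Also $\rho_n\to0$, because $A_{n,m}\to0$ and $A_{n,m_i}\to b_i\mathbf e\ne0$.

Consider (5.2) in the frame $(x_n^j,\rho_n)$. The terms with $l<m$ are negligible compared with the term $l=m$. The terms with $l>m$ are no larger than it, and one has the same size. So $H$ is not a monomial. Since $0\in Z$, this contradicts Lemma 5(2).

**Step 2: scale and phase.** By Step 1, $t_n^j$ is comparable to $r_{n,i}$. Use the frame $(x_n^j,r_{n,i})$ instead, keeping the notation $R,f,c$ for its limit. Comparing (5.2) with Lemma 5(1) gives
$$-\frac k{2m_ic}R\mathbf e=b_i\mathbf e.$$
So $R$ is a rotation about $e_3$, which we absorb into $f$. The limit is then $\Pi(f_j)$, with $f_j$ balanced of degree $k$ and $f_j\sim-\frac k{2m_ib_i}z^{-m_i}$.

**Step 3: there is only one centre if $m_i\ge2$.** Suppose that a second centre $x_n^l$ tends to $a_i$. Put $\rho_n=|x_n^l-x_n^j|\gg r_{n,i}$. In the frame $(x_n^j,\rho_n)$ the top term of (5.2) dominates, so $\deg H=m_i-1\ge1$. But $Z$ has at least two points. This contradicts Lemma 5(2).

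**Step 4: the pointwise bound.** Suppose that the bound in part (4) fails by an unbounded factor at points $y_n$. Let $x_n^j\to a_i$ be the nearest centre, and put $\rho_n=\operatorname{dist}(y_n,x_n^j)$. Step 2 excludes $\rho_n=O(r_{n,i})$, and part (1) excludes $\rho_n\ge c>0$.

In the remaining case use the frame $(x_n^j,\rho_n)$. Here $0\in Z$, and the limit of $y_n$ is not in $Z$. Lemma 5(2) and (5.3) give
$$\rho_n|du_n(y_n)|\le C\varepsilon/N_n\le C\sqrt\varepsilon\,\rho_n^{-m_i},$$
again a contradiction. This proves part (4).

By (4), the bubbles carry all the energy. So the degrees of the bubbles at $a_i$ add up to $k_i$, and $m_i\le k_i$. Part (3) now follows from Steps 2 and 3 and Lemma 6, after moving the centres by $O(r_{n,i})$.

**Step 5: the energy.** The expansion of $E$ was proved in Section 4. The following computation uses only (3), (4) and $E(u_n)=4\pi d+O(\varepsilon)$.

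Since $s_n\le C/\varepsilon$, we have $F_n=1+\varepsilon\log(2+s_n)+o(\varepsilon)$ uniformly. Also $\int_\Sigma\log(2+s_n)\to|\Sigma|\log2$. Hence
$$E_{\alpha_n}(u_n)=|\Sigma|+E(u_n)+\varepsilon|\Sigma|\log2+\frac\varepsilon2\int_\Sigma s_n\log(2+s_n)+o(\varepsilon).$$
Take fixed small discs $D_i$ about the $a_i$. Outside them the last integral tends to zero.

The curve $u_n(\partial D_i)$ has length $O(\sqrt\varepsilon)$. So $\int_{D_i}J_n=4\pi k_i+O(\varepsilon)$, and (2.4) gives $E(u_n;D_i)=4\pi k_i+O(\varepsilon)$. Now
$$\frac12\int_{D_i}s_n\log(2+s_n)=\frac{|\log\varepsilon|}{m_i}E(u_n;D_i)+\frac12\int_{D_i}s_n\log\big(r_{n,i}^2(2+s_n)\big).$$
After rescaling by $r_{n,i}$, the last integrand is bounded in absolute value by $C\sum_j(1+|z-x_n^j/r_{n,i}|)^{-3}$. So the last term converges to the sum of $\operatorname{Ent}(f_j)$ over the bubbles at $a_i$. This completes the proof of Theorem A. ∎

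## 6. Minimisers: proof of Theorem B

If a holomorphic map of degree $d$ exists, then $\min E_\alpha\le|\Sigma|+4\pi d+C\varepsilon$. Blow-up is then excluded by Theorem A(5). Assume from now on that there is no such map.

**Comparison maps.** Fix $a\in\Sigma$. For $\phi\in\mathcal H$ write $\phi=\sum\phi_lz^l\,dz$ in a normal coordinate at $a$. Let
$$\mathcal H_a=\{\phi:\phi_0=\dots=\phi_{d-2}=0\}.$$
Define $K_a\in\mathcal H_a$ by $\langle\phi,K_a\rangle=\phi_{d-1}$ for $\phi\in\mathcal H_a$. Then $\|K_a\|^2=B_d(a)$.

The functional $\phi\mapsto\langle\phi,K_a\rangle-\phi_{d-1}$ on $\mathcal H$ vanishes on $\mathcal H_a$. So it is a combination of $\phi_0,\dots,\phi_{d-2}$. Hence there is a principal part $T=z^{-d}+\cdots$ with $\operatorname{Res}_a(T\phi)=\langle\phi,K_a\rangle$ for all $\phi\in\mathcal H$.

For a cutoff $\chi$ at $a$, the form $-\pi\overline{K_a}-T\bar\partial\chi$ is therefore orthogonal to $\overline{\mathcal H}$. So it is $\bar\partial$ of a smooth function. Adding $\chi T$ to this function gives $v$ with
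$$\bar\partial v=-\pi\overline{K_a}\ \text{ on }\Sigma\setminus\{a\},\qquad v-T\text{ smooth near }a. \tag{6.1}$$
If $K_a=0$, then $v$ is meromorphic of degree $d$, contrary to our assumption. So $B_d(a)>0$.

Choose $c$ with $|c|^2=1/(2\pi B_d(a))$. The function $z^dv$ is smooth near $a$ and equals $1$ at $a$. Hence the maps $\Pi(\sqrt\varepsilon\,cv)$ are smooth of degree $d$. They satisfy parts (3) and (4) of Theorem A with the single bubble $cz^{-d}$. By (2.3) and (2.4), their Dirichlet energy is
$$4\pi d+8\pi^2|c|^2B_d(a)\,\varepsilon+o(\varepsilon)=4\pi d+4\pi\varepsilon+o(\varepsilon).$$
The spherical means of $\log|w|^2$ and $\log(1+|w|^2)$ are $0$ and $1$. Changing variables to $w=cz^{-d}$ gives
$$\operatorname{Ent}(cz^{-d})=4\pi d\big(\log(8d^2)-2\big)-4\pi\log|c|^2 .$$
By Step 5 above, the α-energy of these maps is the right side of (1.2). This holds for every $a\in\Sigma$.

**The minimisers.** By this upper bound Theorem A applies, and its blow-up alternative must hold. Comparing the terms of order $\varepsilon|\log\varepsilon|$ gives $\kappa\le1$. Since each $k_i/m_i\ge1$, we get $p=1$ and $m_1=k_1=d$. So there is a single bubble $c_1z^{-d}$, at $a=a_1$.

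Now $\omega\in\mathcal H_a$, and (4.1) gives $\langle\phi,\omega\rangle=-\pi c_1\phi_{d-1}$ on $\mathcal H_a$. Thus $\omega=-\pi\bar c_1K_a$. From $\|\omega\|^2=\pi/2$ we obtain $|c_1|^2=1/(2\pi B_d(a))$.

By Theorem A(5), $E_{\alpha_n}(u_n)$ equals the right side of (1.2) at this point $a$. Comparison with the maps above shows that $a$ minimises $B_d$. ∎

## 7. Degree one: proof of Theorem C

In positive genus there is no holomorphic map of degree one, and $d_*\ge2$. Arguing by contradiction, it suffices to prove the estimates along a blow-up subsequence from Theorem A, with constants independent of $n$. We omit $n$. Normal coordinates are chosen with uniform bounds.

By parts (1), (3) and (4), the function $w=\Pi^{-1}(u)$ takes the value $\infty$ at exactly one point $a$. Put
$$\rho=\operatorname{dist}(\cdot,a),\qquad\ell=\sqrt\varepsilon+\rho,\qquad\Lambda=\frac{\varepsilon^{3/2}}{\ell}\log\frac{2\ell}{\sqrt\varepsilon}.$$
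The same parts give
$$|du|\le C\sqrt\varepsilon/\ell^2,\qquad|u-e_3|\le C\sqrt\varepsilon/\ell,\qquad|w|\le C\sqrt\varepsilon/\rho,$$
and $|w|\ge C^{-1}\sqrt\varepsilon/\rho$ for $\rho\le\sqrt\varepsilon$.

Call a disc about $x$ of radius a small fixed multiple of $\ell(x)$ a *small disc*. By (2.2) and (2.8), the $L^4$-average of $\tau$ on a small disc is $O(\varepsilon^{3/2}\ell^{-3})$. By (2.8) and Lemma 3,
$$|\theta|\le C(\sqrt\varepsilon+\varepsilon/\ell)\le C\sqrt\varepsilon.$$
Let $\chi$ be a radial cutoff in a normal disc $D$ at $a$, of small fixed radius.

### Step 1: a potential estimate

Put $\psi=\frac12(\theta_1-\mathrm i\theta_2)=\overline{w_{\bar z}}/(1+|w|^2)^2$. Decompose $\bar\psi=\bar\psi_0+\bar\partial\Xi$, where $\psi_0\in\mathcal H$ and $\int\Xi=0$. By (2.5),
$$|\Delta\Xi|\le C(|\theta|^2|u-e_3|+|\tau|).$$
So $\Delta\Xi$ also has $L^4$-average $O(\varepsilon^{3/2}\ell^{-3})$ on small discs. We claim that
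$$|\Xi|\le C\Lambda. \tag{7.1}$$

Let $G$ be the Green function. Given $x$, put $x'=a$ if $\rho(x)\ge\sqrt\varepsilon$. Otherwise choose $x'$ with $\rho(x')=2\sqrt\varepsilon$. Then
$$\Xi(x)=\int\big(G(x,y)-G(x,x')\big)\Delta_g\Xi(y)\,dy .$$
Where $\ell(y)\le\ell(x)/4$, the kernel is $O(\rho(y)/\ell(x))$. This region contributes $O(\Lambda(x))$. Elsewhere the kernel is $O(1+|\log(\operatorname{dist}(x,y)/\ell(x))|)$. Hölder's inequality on dyadic regions bounds that contribution by $C\varepsilon^{3/2}/\ell(x)$. This proves (7.1).

### Step 2: the model

Off $a$ we have $\bar\partial w=\bar\psi_0+\bar\partial\Xi+Y$, where $Y=((1+|w|^2)^2-1)\bar\psi$. By (2.3),
$$|Y|\le C|w|^2|\theta|\le C\varepsilon^{3/2}\rho^{-2}.$$
On $D$ define
$$A(z)=\frac1\pi\int_D\Big(\frac1{z-\zeta}+\frac{\mathbf 1_{\{|\zeta|>\sqrt\varepsilon\}}}\zeta\Big)\,\zeta\,Y(\zeta)\,d^2\zeta .$$
Then $A_{\bar z}=zY$. With the indicator of $\{|\zeta|>2|z|\}$ in place of the one shown, the integral would be $O(\varepsilon^{3/2})$. Estimating the difference between the two indicators gives
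$$|A|\le C\varepsilon^{3/2}\big(1+|\log(\rho/\sqrt\varepsilon)|\big).$$

The form $(1-\chi)Y-(A/z)\bar\partial\chi$ is uniformly $O(\varepsilon^{3/2}|\log\varepsilon|)$. Write it as $\bar\psi_1+\bar\partial\Xi_1$, with $\psi_1\in\mathcal H$ and $|\Xi_1|\le C\varepsilon^{3/2}|\log\varepsilon|$. Set
$$V=w-\Xi-\chi A/z-\Xi_1.$$
Then $\bar\partial V=\bar\psi_0+\bar\psi_1$ off $a$, and
$$|w-V|\le C\varepsilon^{3/2}\rho^{-1}\big(1+|\log(\rho/\sqrt\varepsilon)|\big). \tag{7.2}$$

So $V$ is harmonic off $a$. Near $a$ it is a smooth antiholomorphic function plus a holomorphic function with at most a simple pole. Hence $V=cv_a+c'$ for constants $c,c'$.

Evaluating (7.2) at a fixed distance from $a$ gives $|c'|\le C(|c|+\sqrt\varepsilon)$. Evaluating it at $\rho=\sqrt\varepsilon$ then shows that $|c|$ is comparable to $\sqrt\varepsilon$. After a rotation about $e_3$, we have $V=r(v_a+c_0)$ with $r=|c|$ and $|c_0|\le C$.

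Let $\tilde u=\Pi(V)$. Recall that
$$|\Pi(w)-\Pi(V)|=\frac{2|w-V|}{\sqrt{(1+|w|^2)(1+|V|^2)}}.$$
So (7.2), and the lower bounds on $|w|$ and $|V|$ for $\rho\le\sqrt\varepsilon$, give $|u-\tilde u|\le C\Lambda$.

Since $V$ is harmonic, the tension field of $\tilde u$ satisfies
$$|\tilde\tau|\le C\frac{|V||V_z||V_{\bar z}|}{(1+|V|^2)^2}\le C\varepsilon^{3/2}\ell^{-3}.$$
Also
$$|\Delta(u-\tilde u)|\le C\ell^{-1}|\nabla(u-\tilde u)|+C\ell^{-2}|u-\tilde u|+|\tau|+|\tilde\tau|.$$
Interior $W^{2,4}$ estimates on small discs give
$$|u-\tilde u|+\ell\,|du-d\tilde u|\le C\Lambda. \tag{7.3}$$
We have $\Lambda\le C\varepsilon$, $\Lambda/\ell\le C\sqrt\varepsilon$ and $\|\Lambda/\ell\|_{L^{2\alpha}}\le C\varepsilon$. This proves (1.4).

### Step 3: the mass of $\mu$

On $D$,
$$V_z=-rz^{-2}(1+O(\rho^2)),\qquad V_{\bar z}=O(r),\qquad1+|V|^2=(1+r^2/|z|^2)(1+O(r)).$$
With (7.3) this gives
$$s=s_0\big(1+O(\sqrt\varepsilon+\rho^2)\big),\qquad s_0:=\frac{8r^2}{(r^2+|z|^2)^2}. \tag{7.4}$$
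Elementary integration gives
$$\int_D\min(1,s_0)+\int_D\rho s_0\le C\sqrt\varepsilon,\qquad\int_D\rho^2s_0\le C\varepsilon|\log\varepsilon| .$$
Therefore
$$\int_\Sigma\log\Big(1+\frac s2\Big)=\pi\int_{r^2}^\infty\log\Big(1+\frac{4r^2}{t^2}\Big)dt+O(\varepsilon|\log\varepsilon|)=2\pi^2r+O(\varepsilon|\log\varepsilon|).$$
Since $F=1+O(\varepsilon|\log\varepsilon|)$ and $E(u)=4\pi+O(\varepsilon)$, (2.7) yields
$$\int\mu=4\pi-2\pi^2r+O(\varepsilon|\log\varepsilon|). \tag{7.5}$$

On $D$ we also have $\mu=\Gamma(s_0)+O((\sqrt\varepsilon+\rho^2)s_0)$, and $\Gamma(s_0)$ is radial. Thus
$$\Big|\int\chi z\,\mu\Big|+\int\rho^2\mu\le C\varepsilon|\log\varepsilon|. \tag{7.6}$$

### Step 4: scale and position

Test (2.6) with $\varphi=\chi z^j$, for $j=0,1$:
$$\int\Phi\,\varphi_{\bar z}=-\frac\varepsilon2\int(\varphi_z+2\sigma_z\varphi)\,\mu. \tag{7.7}$$
By (6.1) with $d=1$, $\bar\partial v_a=-\pi\overline{K_a}$. So on the support of $d\chi$, (2.3) and (7.3) give
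$$\Phi=4V_z\overline{V_{\bar z}}+O(\varepsilon^2|\log\varepsilon|)=4\pi r^2K_a(z)\big(z^{-2}+\text{holomorphic}\big)+O(\varepsilon^2|\log\varepsilon|).$$
The left side of (7.7) is therefore
$$-4\pi^2r^2\operatorname{Res}_0(z^{j-2}K_a)+O(\varepsilon^2|\log\varepsilon|).$$
For an orthonormal basis $\phi^l$ of $\mathcal H$, we have $K_a(z)=\sum\phi^l(z)\overline{\phi^l(0)}$ and $B=e^{-2\sigma}\sum|\phi^l|^2$. So $K_a(0)=B(a)$ and $K_a'(0)=\partial_zB(a)$.

For $j=1$, the weight on the right of (7.7) is $1+O(\rho^2)$. By (7.5) and (7.6),
$$4\pi^2r^2B(a)=\frac\varepsilon2(4\pi-2\pi^2r)+O(\varepsilon^2|\log\varepsilon|).$$
For $j=0$, the weight is $\chi$ times a linear function of $z,\bar z$, plus $O(\rho^2)$. By (7.6),
$$r^2\,\partial_zB(a)=O(\varepsilon^2|\log\varepsilon|).$$
This proves (1.3).

### Step 5: Sharp's parameters

On $|z|\le R\sqrt\varepsilon$, with $R$ fixed, repeat the computation of (7.4) while keeping $c_0$. It gives
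$$|du|=\frac{\sqrt8\,r}{r^2+|z-z_0|^2}\,(1+O(\varepsilon)),\qquad z_0=-r^2\bar c_0 .$$
Sharp's model satisfies the same formula with his own scale and centre [Sh, §2.1]. By his theorem, the two gradients differ by $O(\varepsilon|\log\varepsilon|)$ in $L^2$. In particular the two centres are within $O(\sqrt\varepsilon)$ of each other.

After rescaling by $\sqrt\varepsilon$, the map $(r,z_0)\mapsto r/(r^2+|\cdot-z_0|^2)$ is an injective immersion into $L^2$ of a disc. So it is bi-Lipschitz on compact sets. Hence the two scales differ by $O(\varepsilon^{3/2}|\log\varepsilon|)$, and Sharp's centre is within $O(\varepsilon)$ of $a$. Such changes preserve (1.3). ∎

## 8. Proof of Proposition 1

The gonality is the least degree of a nonconstant meromorphic function, so the first claim is immediate.

Let $\gamma$ be the genus. If $\psi\,dv$ is holomorphic with $\psi\ne0$, then $\gamma\ge1$, so $\deg v\ge2$. At a pole of $v$ of order $m$, the form $\psi$ vanishes to order at least $m+1$. Hence $2\gamma-2\ge\deg v+1\ge3$, and $\gamma\ge3$.

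For the last claim, consider pairs consisting of a marked surface and a nonconstant meromorphic function $v$ on it. By Riemann's existence theorem they form countably many complex manifolds (Hurwitz spaces), with the distinct finite branch values as local coordinates. Each maps smoothly to Teichmüller space.

Any infinitesimal motion of the branch values is induced by some $X\in C_c^\infty(\mathbb C,\mathbb C)$ that is constant near each of them. It changes the complex structure by the Beltrami differential $(X_{\bar w}\circ v)\,\overline{v'}/v'$. If $\psi\,dv$ is holomorphic, its pairing with this differential is
$$\int_\Sigma(X_{\bar w}\circ v)\,\overline{v'}\,\psi=\int_\Sigma\partial_{\bar z}(X\circ v)\,\psi=0 .$$
Holomorphic quadratic differentials form the cotangent space of Teichmüller space. So every surface with $d_*<\infty$ is a critical value of one of these countably many maps. Sard's theorem completes the proof. ∎
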